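\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate, natbib}
\allowdisplaybreaks

\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{cond}{Condition}

\title{A Direct Proof of Strong Consistency for Multivariate Batch Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The error of a Markov chain Monte Carlo (MCMC) average is commonly judged through a batch means estimate of its asymptotic covariance matrix. Vats, Flegal, and Jones showed that polynomially ergodic chains obey a strong invariance principle, and deduced that the multivariate batch means estimator is strongly consistent when the batches are long enough. Does consistency really require the Brownian approximation? We show that it does not. It follows in about a page from a moment bound, the maximal ergodic inequality, and Azuma's inequality. The argument puts no lower bound on how fast the batch size grows, so it covers batches of size $\lfloor n^{\nu}\rfloor$ for every $0<\nu<1$. The same moment bound gives a short proof of the invariance principle. The whole theorem is thereby obtained from textbook tools.
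\end{abstract}

\section{Introduction}
\label{sec:intro}

An MCMC estimate is of little use without a measure of its accuracy. When that measure also decides when the simulation stops, it is evaluated at a random time, and we want it to converge with probability 1.

Let $\{X_t\}_{t\ge1}$ be a Markov chain on $\mathcal X$ with invariant distribution $F$, let $g:\mathcal X\to\real^p$, and put $Y_t=g(X_t)$. The average $\theta_n=n^{-1}\sum_{t=1}^nY_t$ estimates $\theta=\E_Fg$. Under the assumptions made below,
\[
\sqrt n(\theta_n-\theta)\overset{d}{\to}N_p(0,\Sigma),\qquad\text{where}\quad\Sigma=\lim_{n\to\infty}n\,\mathrm{Var}_F(\theta_n).
\]
To estimate $\Sigma$, cut the output into $a_n=\lfloor n/b_n\rfloor$ batches of size $b_n$, with means $\bar Y_k=b_n^{-1}\sum_{t=1}^{b_n}Y_{kb_n+t}$. The \textit{multivariate batch means} (mBM) estimator of \cite{CS87} is
\begin{equation}\label{eq:mbm}
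\Sigma_n=\frac{b_n}{a_n-1}\sum_{k=0}^{a_n-1}(\bar Y_k-\theta_n)(\bar Y_k-\theta_n)^T.
\end{equation}

The main theorem of \cite{VFJ19} is their Theorem 2; we use the numbering of arXiv:1512.07713. It makes two assertions about polynomially ergodic chains. The first is a \textit{strong invariance principle} (SIP): the centered partial sums stay within $O(\gamma(n))$ of a Brownian motion, where $\gamma(n)=n^{1/2-\lambda}$ for some $\lambda>0$. The second is that $\Sigma_n\to\Sigma$ with probability 1 if $b_n$ satisfies mild growth conditions and
\begin{equation}\label{eq:rate}
b_n^{-1/2}(\log n)^{1/2}\gamma(n)\to0.
\end{equation}
They obtain the SIP from the mixing theorem of \cite{KP80}, by way of \cite{VFJ18}. For consistency, they compare $\Sigma_n$ with its Brownian counterpart through an expansion into thirteen terms. This step uses the increment bounds of \cite{CR81}, the law of the iterated logarithm, the univariate result of \cite{D94}, and a separate calculation for off-diagonal entries.

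Deducing consistency from an SIP is standard in output analysis (see \cite{D94}, \cite{JHCN06}, and \cite{PB21}), and later work has concentrated on improving $\gamma$ \citep{BV24,LQ24,PYZ24}. For $b_n=\lfloor n^\nu\rfloor$, the rate of \cite{BV24} verifies \eqref{eq:rate} only when $\nu>1/2$, a restriction that persists in recent applications \citep{DH26}. \cite{PYZ24} obtain better rates under a one-step minorization.

There are also arguments that avoid an SIP. \cite{A11} treats lag-window estimators by martingale approximation. Closest to our approach is the block bootstrap literature. Building on \cite{SY93} and \cite{P98}, \cite{SW12} prove almost sure convergence of the nonoverlapping block variance for stationary strongly mixing sequences, with the same moment and mixing exponents as here. They require $b_n$ to be constant on each range $2^l<n\le2^{l+1}$, so their result does not contain that of \cite{VFJ19}.

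We prove consistency directly, allowing $b_n$ to change at any $n$. The squared batch sums are truncated, after which Azuma's inequality gives error probabilities that are summable over all $n$. The main point is to control the part removed by truncation, for which such a union bound is too costly. We observe that all batch sizes between $2^j$ and $2^{j+1}$ can be dominated by a single stationary sequence of window maxima. One application of the maximal ergodic inequality then handles all these batch sizes and all sample sizes at once. No Gaussian approximation is involved, and \eqref{eq:rate} is never needed. Since the SIP is part of the original statement, we prove it too, without appeal to any strong approximation theorem.

After a brief example, Section~\ref{sec:mbm} states the results and compares them with the original theorem. Section~\ref{sec:termination} gives the consequence for termination rules, and Section~\ref{sec:discussion} discusses the limits of the method. Complete proofs are in the supplementary material.

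\subsection{An Illustrative Example}

No improvement of the SIP can make \eqref{eq:rate} hold for all the batch sizes used in practice. Let the $Y_t$ be independent and symmetric, with $\Prob(|Y_t|>y)=y^{-3}$ for $y\ge1$. By the second Borel--Cantelli lemma, $|Y_n|>n^{1/3}$ infinitely often. Unit increments of Brownian motion are $O(\sqrt{\log n})$, so no SIP holds with $\gamma(n)=o(n^{1/3})$. Hence \eqref{eq:rate} forces $\nu>2/3$, which excludes the customary choices $\lfloor n^{1/3}\rfloor$ and $\lfloor n^{1/2}\rfloor$. Theorem~\ref{thm:main} below applies to both.

\section{Strong Consistency of the Batch Means Estimator}
\label{sec:mbm}

Let $\mathcal X$ carry a countably generated $\sigma$-field and let $P$ be the transition kernel. As in \cite{VFJ18}, the chain is \textit{polynomially ergodic of order} $m$ if there is a function $M:\mathcal X\to[0,\infty)$ with $\E_FM<\infty$ such that, for all $x$ and all $n\ge1$,
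\begin{equation}\label{eq:poly}
d_n(x):=\sup_A|P^n(x,A)-F(A)|\le M(x)n^{-m}.
\end{equation}
We write $\|\cdot\|$ for the Euclidean norm of a vector or matrix.

\begin{cond}\label{cond:sip}
Possibly on an enlarged probability space, there is a standard Brownian motion $B$ in $\real^p$ such that, with probability 1,
\[
\|n(\theta_n-\theta)-LB(n)\|=O(\gamma(n)).
\]
Here $\gamma$ is nonnegative and nondecreasing, $L$ is a constant lower triangular matrix, and the implied constant may be random.
\end{cond}

\begin{cond}\label{cond:bn}
The integers $b_n$ satisfy $b_n\to\infty$ and $b_n=O(n^\nu)$ for some $\nu<1$.
\end{cond}

\begin{theorem}\label{thm:main}
Suppose $\E_F\|g\|^{2+\delta}<\infty$ for some $\delta>0$ and the chain is polynomially ergodic of order $m>1+2/\delta$. The following hold for every initial distribution.
\begin{enumerate}[(a)]
\item Under Condition~\ref{cond:bn}, $\Sigma_n\to\Sigma$ with probability 1.
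\item Condition~\ref{cond:sip} holds with $LL^T=\Sigma$ and $\gamma(n)=n^{1/2-\lambda}$, where $\lambda>0$ depends only on $m$ and $\delta$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:contains}
Theorem~\ref{thm:main} contains Theorem 2 of \cite{VFJ19}. Their assumption that $m>(1+\epsilon_1)(1+2/\delta)$ for some $\epsilon_1>0$ is equivalent to ours. Their assumptions on $b_n$ include that it increases to infinity and that $\sum_t(b_t/t)^c<\infty$ for some $c\ge1$. These imply Condition~\ref{cond:bn}, since
\[
n\Big(\frac{b_n}{2n}\Big)^c\le\sum_{t=n}^{2n}\Big(\frac{b_t}{t}\Big)^c=O(1)
\]
gives $b_n=O(n^{1-1/c})$. We do not need \eqref{eq:rate}, monotonicity of $b_n$ or $n/b_n$, divisibility of $n$ by $b_n$, or nonsingularity of $\Sigma$.
\end{remark}

\cite{VFJ19} also give a version for arbitrary processes that satisfy an SIP (their Theorem 4). We recover it without the logarithm in \eqref{eq:rate}.

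\begin{theorem}\label{thm:general}
Let $\{Y_t\}$ be any $\real^p$-valued process. If Conditions~\ref{cond:sip} and \ref{cond:bn} hold and $b_n^{-1/2}\gamma(n)\to0$, then $\Sigma_n\to LL^T$ with probability 1.
\end{theorem}

\begin{remark}
Several ingredients are borrowed, although all are proved here. The moment bound in Lemma~\ref{lem:moment} goes back to \cite{Y80}. We derive it by the method of \cite{R00} and \cite{DD03}, followed by a standard dyadic argument for the maximum \citep[compare][]{M76}. The proof of Theorem~\ref{thm:main}(b) uses Lindeberg's replacement method within the scheme of blocking and coupling due to \cite{BP79}; see also \cite{E86} and, for smoothing by added noise, \cite{G10}. The proof of Theorem~\ref{thm:general} is the Brownian comparison of \cite{D94}, carried out with the triangle inequality. For $b_n=\lfloor n^\nu\rfloor$, \citet[Lemma 8]{DH26} also deduce consistency from an SIP.
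\end{remark}

\section{Termination Rules}
\label{sec:termination}

Consider the confidence ellipsoid
\[
C_\alpha(n)=\{y\in\real^p:n(\theta_n-y)^T\Sigma_n^{-1}(\theta_n-y)<z_n\},
\]
where $z_n$ tends to the $1-\alpha$ quantile of $\chi^2_p$, as the usual Hotelling quantiles do. Let $K_n>0$ converge with probability 1 to a positive constant, and fix $n^*\ge1$. The relative fixed-volume rule of \cite{VFJ19} stops at
\[
T(\epsilon)=\inf\{n\ge n^*:\mathrm{Vol}(C_\alpha(n))^{1/p}+n^{-1}\le\epsilon K_n\}.
\]
Any convention for the volume may be used when $\Sigma_n$ is singular. The argument of \cite{GW92} gives the following form of Theorem 1 of \cite{VFJ19}.

\begin{corollary}\label{cor:stop}
Suppose the chain satisfies the assumptions of Theorem~\ref{thm:main} and $\Sigma$ is positive definite. Let $\Sigma_n$ be the mBM estimator under Condition~\ref{cond:bn}, or any other strongly consistent estimator of $\Sigma$. As $\epsilon\to0$, $T(\epsilon)\to\infty$ with probability 1 and $\Prob[\theta\in C_\alpha(T(\epsilon))]\to1-\alpha$.
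\end{corollary}

In particular, the rule is valid for $b_n=\lfloor n^{1/3}\rfloor$ and $b_n=\lfloor n^{1/2}\rfloor$, whatever the value of $\lambda$.

\section{Discussion}
\label{sec:discussion}

The SIP argument needs every batch to be close to a Gaussian batch, and this is the source of \eqref{eq:rate}. Consistency concerns only an average over batches, for which a moment of order slightly above two is enough. Neither part of Theorem~\ref{thm:main} is used to prove the other, and a reader interested only in consistency needs only Appendices~\ref{app:prelim} and \ref{app:a}.

The method has two limitations. First, our $\lambda$ is small and does not compete with the rates that \cite{BV24} and \cite{PYZ24} obtain by regeneration. Second, Theorem~\ref{thm:main}(a) does not say which batch size works best in finite samples. Short batches can still give a large bias for a slowly mixing chain.

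\bigskip
\begin{center}
{\large\bf SUPPLEMENTARY MATERIAL}
\end{center}

\appendix

\section{Preliminaries}
\label{app:prelim}

Replacing $g$ by $g-\theta$, we take $\theta=0$. Put $S_n=Y_1+\dots+Y_n$ and $S_0=0$. The subscripts in $\Prob_x$ and $\Prob_F$ refer to a chain with an added initial state $X_0=x$ or $X_0\sim F$. Let $\cF_t=\sigma(X_0,\dots,X_t)$, taken to be trivial for $t<0$, and let $\|\cdot\|_s$ be the norm of $L^s(\Prob_F)$. Constants $C$ depend only on the chain and on $g$, and may change from line to line.

We use two classical inequalities. The \textit{maximal ergodic inequality} \citep[Chapter 10]{K02} states that, for a stationary sequence $Q_i\ge0$ and $y>0$,
\begin{equation}\label{eq:maximal}
\Prob\Big(\sup_{N\ge1}\frac1N\sum_{i=0}^{N-1}Q_i>y\Big)\le\frac{\E Q_0}{y}.
\end{equation}
The inequality of \cite{A67} states that a sum of at most $a$ martingale differences, each with values in $[-H,H]$, lies outside $[-a\epsilon,a\epsilon]$ with probability at most $2\exp\{-a\epsilon^2/(2H^2)\}$.

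We also use two reductions. First, a symmetric matrix is determined linearly by its quadratic form at the finitely many vectors $u=e_i+e_j$, and $u^T\Sigma_nu$ is the batch means estimator for $u^TY_t$. So Lemma~\ref{lem:moment}, Theorem~\ref{thm:main}(a), and Theorem~\ref{thm:general} need only be proved for $p=1$.

Second, call an event a \textit{tail event} if it is unaffected by changing finitely many states. For each $n$, such an event is determined by $X_{n+1},X_{n+2},\dots$. Its probabilities under the given initial distribution and under $\Prob_F$ thus differ by at most $\E\,d_n(X_1)$, which tends to 0 by bounded convergence. So tail events may be checked under $\Prob_F$.

\begin{lemma}\label{lem:moment}
Under the assumptions of Theorem~\ref{thm:main}, the limit $\Sigma$ exists. There are $q\in(2,3)$ and $\eta\in(0,1)$, depending only on $m$ and $\delta$, such that for all $n\ge1$,
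\[
\|\E_FS_nS_n^T-n\Sigma\|\le Cn^{1-\eta}\qquad\text{and}\qquad\E_F\max_{t\le n}\|S_t\|^q\le Cn^{q/2}.
\]
\end{lemma}

\begin{proof}
Let $p=1$ and $r=2+\delta$. Since $m(1-2/r)>1$, we can choose $2<q<\min\{r,3\}$ so that $\mu=2/q-2/r$ satisfies $m\mu>1$. The measure $|P^k(x,\cdot)-F|$ has mass $2d_k(x)$ and is dominated by $P^k(x,\cdot)+F$. As $d_k\le1$ and $\mu\le1-1/r$, H\"older's inequality for this measure gives
\[
|P^kg|\le2d_k^{\,\mu}\,\big(P^k|g|^r+\E_F|g|^r\big)^{1/r}.
\]
H\"older's inequality under $F$, with $2/q=1/r+\mu+1/r$, then gives
\begin{equation}\label{eq:cov}
\|g\,P^kg\|_{q/2}\le C(\E_Fd_k)^\mu\le Ck^{-m\mu},\qquad k\ge1.
\end{equation}
So the series $\Sigma=\E_Fg^2+2\sum_{k\ge1}\E_F(gP^kg)$ converges, and for $0<\eta<\min\{1,m\mu-1\}$,
\[
|\E_FS_n^2-n\Sigma|\le C\sum_{k\ge1}\min\{k,n\}k^{-m\mu}\le Cn^{1-\eta}.
\]

For the second bound, let $\psi(y)=y|y|^{q-2}$. Convexity gives $|S_t|^q-|S_{t-1}|^q\le q\psi(S_t)Y_t$, so
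\[
|S_n|^q\le q\sum_{t=1}^n\psi(S_t)Y_t=q\sum_{s=1}^n\{\psi(S_s)-\psi(S_{s-1})\}\sum_{t=s}^nY_t.
\]
On taking expectations, we may condition on $\cF_s$ to replace $Y_t$ by $P^{t-s}g(X_s)$. The factor in braces is at most $2|g(X_s)|(|S_s|^{q-2}+|S_{s-1}|^{q-2})$ in absolute value. By H\"older's inequality and \eqref{eq:cov}, the finite quantity $\Delta_N=\max_{n\le N}\|S_n\|_q$ therefore satisfies
\[
\Delta_N^q\le4qN\Delta_N^{q-2}\sum_{k\ge0}\|g\,P^kg\|_{q/2}\le CN\Delta_N^{q-2}.
\]
Thus $\|S_N\|_q\le C\sqrt N$. Finally, for $t\le2^J$, the interval $(0,t]$ is a disjoint union of dyadic intervals of distinct lengths, and $(0,2^J]$ contains $2^{J-j}$ dyadic intervals of length $2^j$. Since $q>2$,
\[
\Big\|\max_{t\le2^J}|S_t|\Big\|_q\le\sum_{j=0}^J2^{(J-j)/q}\|S_{2^j}\|_q\le C2^{J/2}.
\]
Taking $J=\lceil\log_2n\rceil$ finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(a)}
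\label{app:a}

Let $p=1$, write $a=a_n$ and $b=b_n$, and let sums over $k$ run from $0$ to $a-1$. With
\[
Z_k=\frac{S_{(k+1)b}-S_{kb}}{\sqrt b}\qquad\text{and}\qquad w=\frac{\sqrt b\,S_n}{n},
\]
the estimator \eqref{eq:mbm} is $\Sigma_n=(a-1)^{-1}\sum_k(Z_k-w)^2$. By the triangle inequality in $\real^a$, it is enough to show that, with probability 1,
\begin{equation}\label{eq:goal}
w\to0\qquad\text{and}\qquad\Big(\frac1a\sum_kZ_k^2\Big)^{1/2}\to\Sigma^{1/2}.
\end{equation}
Changing finitely many states changes $w$ and $Z_0$ by $o(1)$ and, for large $n$, changes no other $Z_k$. So \eqref{eq:goal} is a tail event, and we work under $\Prob_F$.

Fix $0<\kappa<\min\{m-1,(1-\nu)/2\}$ and define
\[
H=b^\kappa,\qquad\xi_k=\min\{Z_k^2,H\},\qquad\zeta_k=\E_F(\xi_k\mid\cF_{(k-1)b}).
\]
The truncation error satisfies
\begin{equation}\label{eq:trunc}
0\le Z_k^2-\xi_k\le H^{1-q/2}|Z_k|^q,
\end{equation}
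so $\E_F\xi_0\to\Sigma$ by Lemma~\ref{lem:moment}. Now write
\[
\frac1a\sum_kZ_k^2-\E_F\xi_0=\frac1a\sum_k(Z_k^2-\xi_k)+\frac1a\sum_k(\xi_k-\zeta_k)+\frac1a\sum_k(\zeta_k-\E_F\xi_0).
\]
We show in turn that the three terms tend to 0 with probability 1. The first step also gives $w\to0$.

\begin{enumerate}[1.]
\item For $i,j\ge0$, define the window maximum
\[
R_{j,i}=2^{-j/2}\max_{0\le t\le3\cdot2^j}|S_{i2^j+t}-S_{i2^j}|.
\]
For each $j$ this is stationary in $i$, and $\E_FR_{j,0}^q\le C$ by Lemma~\ref{lem:moment}. Apply \eqref{eq:maximal} with $y=j^2$ and then the Borel--Cantelli lemma. With probability 1, for all large $j$,
\begin{equation}\label{eq:windows}
\sum_{i=0}^{N-1}R_{j,i}^q\le Nj^2\qquad\text{for every }N\ge1.
\end{equation}
Taking $N=1$ and $j=\lfloor\log_2n\rfloor$ gives $S_n=O(\sqrt n\log n)$, so $w\to0$ by Condition~\ref{cond:bn}.

Next take $j=\lfloor\log_2b\rfloor$. Since $1\le b/2^j<2$, the indices $i_k=\lfloor kb/2^j\rfloor$ are distinct and less than $2a$, and both $kb$ and $(k+1)b$ lie in $[i_k2^j,(i_k+3)2^j]$. Thus $|Z_k|\le2R_{j,i_k}$. By \eqref{eq:trunc}, and \eqref{eq:windows} with $N=2a$, for large $n$ we have
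\[
0\le\frac1a\sum_k(Z_k^2-\xi_k)\le2^{q+1}\,b^{-\kappa(q/2-1)}(\log_2b)^2\to0.
\]

\item The variable $\xi_k-\zeta_k$ lies in $[-H,H]$, is $\cF_{(k+1)b}$-measurable, and has mean zero given $\cF_{(k-1)b}$. So the terms with $k$ even are martingale differences, as are those with $k$ odd. By Azuma's inequality, for every $\epsilon>0$,
\[
\Prob_F\Big(\Big|\frac1a\sum_k(\xi_k-\zeta_k)\Big|>2\epsilon\Big)\le4\exp\Big(-\frac{a\epsilon^2}{2H^2}\Big).
\]
For large $n$, the ratio $a/H^2$ is at least a positive multiple of $n^{1-\nu-2\kappa}$, and $1-\nu-2\kappa>0$. The bounds are therefore summable in $n$, and the Borel--Cantelli lemma applies.

\item For $k\ge1$, the Markov property gives $\zeta_k=P^bf(X_{(k-1)b})$, where $f(x)=\E_x\xi_0\in[0,H]$. Hence $|\zeta_k-\E_F\xi_0|\le Hd_b(X_{(k-1)b})$. Also $\zeta_0=\E_F\xi_0$. Using \eqref{eq:poly} and enlarging the sum to all times before $ab$,
\[
\frac1a\sum_k|\zeta_k-\E_F\xi_0|\le b^{\kappa+1-m}\cdot\frac1{ab}\sum_{t=0}^{ab-1}M(X_t).
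\]
The averages of $M(X_t)$ are bounded with probability 1 by \eqref{eq:maximal}, and $\kappa+1-m<0$. So the right side tends to 0.
\end{enumerate}
This proves \eqref{eq:goal}. \qed

\section{Proof of Theorem~\ref{thm:main}(b)}
\label{app:b}

We add a little Gaussian noise to the sum over a long block, which makes its law close to normal in total variation. We then couple the noisy block sums so that all but finitely many are equal to independent normal vectors.

Let $W\sim N_p(0,I_p)$ be independent of the chain. For $\sigma>0$, let $\tau_{n,\sigma}(x)$ be the total variation distance between the law of $S_n+\sigma W$ under $\Prob_x$ and $N_p(0,n\Sigma+\sigma^2I_p)$. This is half the $L^1$ distance between two jointly measurable densities, so it is measurable in $x$.

\begin{lemma}\label{lem:tv}
There is an integer $h\ge2$, depending only on $m$ and $\delta$, such that $\ell_k=k^h$ and $\sigma_k=k^{h/2-1}$ satisfy $\E_F\tau_{\ell_k,\sigma_k}\le Ck^{-2}$ for all $k\ge1$.
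\end{lemma}

\begin{proof}
Let $a,b,c$ be arbitrary positive integers. In $S_{n+b}+\sigma W$, first replace $S_{n+b}-S_n$ by an independent $N_p(0,b\Sigma)$ vector, working conditionally on $\cF_n$. Then replace $S_n$ by an independent $N_p(0,n\Sigma)$ vector. Translation and convolution do not increase total variation distance, so
\[
\tau_{n+b,\sigma}(x)\le\E_x\tau_{b,\sigma}(X_n)+\tau_{n,\sigma}(x).
\]
Integrating against $F$ and iterating gives $\E_F\tau_{ab,\sigma}\le a\,\E_F\tau_{b,\sigma}$.

To bound $\tau_{b,\sigma}$, take a Borel set $A$ and let $\phi(y)=\Prob(y+\sigma W\in A)\in[0,1]$. Differentiating the normal density shows that the derivatives of $\phi$ of order $i\le3$ are bounded by $C\sigma^{-i}$, uniformly in $A$. With $G\sim N_p(0,b\Sigma)$, we have
\begin{align*}
|\E_x\phi(S_b)-\E_x\phi(S_{b+c}-S_c)|&\le C\sigma^{-1}\E_x\big(\|S_c\|+\|S_{b+c}-S_b\|\big),\\
|\E_x\phi(S_{b+c}-S_c)-\E_F\phi(S_b)|&\le d_c(x),\\
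|\E_F\phi(S_b)-\E\phi(G)|&\le C\big(b^{1-\eta}\sigma^{-2}+b^{q/2}\sigma^{-q}\big).
\end{align*}
The first line uses the gradient bound, and the second uses the Markov property. The third follows from Lemma~\ref{lem:moment} and a second-order Taylor expansion of $\phi$ at 0, since both vectors have mean zero and the remainder is at most $C\min\{\|y/\sigma\|^2,\|y/\sigma\|^3\}\le C\|y/\sigma\|^q$. The right sides do not depend on $A$, so their sum bounds $\tau_{b,\sigma}(x)$. By Lemma~\ref{lem:moment} and \eqref{eq:poly},
\[
\E_F\tau_{ab,\sigma}\le C\Big(\frac{a\sqrt c}{\sigma}+\frac ac+\frac{ab^{1-\eta}}{\sigma^2}+\frac{ab^{q/2}}{\sigma^q}\Big).
\]

Choose integers $u\ge8/(q-2)$ and $v\ge\max\{u+8,2/\eta\}$, and put $h=u+2v+2$. Take $a=k^{u+2}$, $b=k^{2v}$, $c=k^v$, and $\sigma^2=k^{u+2v}$, so that $ab=\ell_k$ and $\sigma=\sigma_k$. The four terms are $k^{2+(u-v)/2}$, $k^{2+u-v}$, $k^{2-2\eta v}$, and $k^{2-u(q-2)/2}$. Each is at most $k^{-2}$.
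\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $t_1=1$ and $t_{k+1}=t_k+\ell_k$, so that $t_k$ is of exact order $k^{h+1}$. Fix $\rho\in(1/q,1/2)$. With probability 1,
\begin{equation}\label{eq:two}
\sum_{k\ge1}\tau_{\ell_k,\sigma_k}(X_{t_k})<\infty\qquad\text{and}\qquad\max_{t_k\le n\le t_{k+1}}\|S_n-S_{t_k}\|=O(k^{\rho+h/2}).
\end{equation}
Indeed, both are tail events. Under $\Prob_F$, the series has finite mean by Lemma~\ref{lem:tv}. By Lemma~\ref{lem:moment}, the maximum exceeds $k^{\rho+h/2}$ with probability at most $Ck^{-\rho q}$, which is summable.

Let $W_1,W_2,\dots$ be independent $N_p(0,I_p)$ vectors, independent of the chain, and put
\[
U_k=S_{t_{k+1}}-S_{t_k}+\sigma_kW_k.
\]
Let $f_k$ be the conditional density of $U_k$ given $X_{t_k}$, and let $f_k^*$ be the $N_p(0,\ell_k\Sigma+\sigma_k^2I_p)$ density. We apply the usual maximal coupling, with fresh independent randomization for each $k$. That is, set $V_k=U_k$ with probability $\min\{1,f_k^*(U_k)/f_k(U_k)\}$, and otherwise draw $V_k$ from the density proportional to $(f_k^*-f_k)_+$.

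Let $\cG_k$ be generated by the chain up to time $t_k$ and the auxiliary variables of steps $1,\dots,k-1$. Given $\cG_k$, the vector $U_k$ has density $f_k$ by the Markov property. Hence $V_k$ has conditional density $f_k^*$, and
\[
\Prob(U_k\ne V_k\mid\cG_k)=\tau_{\ell_k,\sigma_k}(X_{t_k}).
\]
Both $U_k$ and $V_k$ are $\cG_{k+1}$-measurable. It follows that the $V_k$ are independent. By \eqref{eq:two} and L\'evy's conditional Borel--Cantelli lemma, with probability 1 we have $U_k=V_k$ for all large $k$.

Take a lower triangular $L$ with $LL^T=\Sigma$. The sequence $(V_k)$ has the same law as
\[
\big(L\{B(t_{k+1})-B(t_k)\}+\sigma_kW_k'\big)_{k\ge1},
\]
where $B$ is a standard Brownian motion and the $W_k'$ are independent $N_p(0,I_p)$ vectors, independent of $B$. Enlarge the space by drawing $(B,W')$ from its regular conditional distribution given that the displayed sequence equals $(V_k)$. The two sequences are then equal with probability 1. Summing over blocks gives
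\[
\|S_{t_k}-LB(t_k)\|\le O(1)+\sigma_k\sum_{i<k}\big(\|W_i\|+\|W_i'\|\big)=O(k\sigma_k)=O(k^{h/2}),
\]
where we used that $\sigma_k$ is nondecreasing and the strong law of large numbers.

By Brownian scaling, $\E\max_{t\le n}\|LB(t)\|^q\le Cn^{q/2}$, so the second statement in \eqref{eq:two} also holds with $LB$ in place of $S$. Therefore, with probability 1, for $t_k\le n\le t_{k+1}$,
\[
\|S_n-LB(n)\|=O(k^{\rho+h/2})=O(n^{1/2-\lambda}),\qquad\text{where }\lambda=\frac{1/2-\rho}{h+1}>0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}

Each $u^TLB$ is a one-dimensional Brownian motion with variance parameter $u^TLL^Tu$, so we may take $p=1$. We verify \eqref{eq:goal} with $\Sigma=L^2$. Define $Z_k^*$ and $w^*$ as we defined $Z_k$ and $w$, with $LB(t)$ in place of $S_t$. By Condition~\ref{cond:sip}, with probability 1,
\[
|w-w^*|+\max_{0\le k<a}|Z_k-Z_k^*|=O\big(\gamma(n)/\sqrt b\big)\to0.
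\]
By the triangle inequality in $\real^a$, it suffices to verify \eqref{eq:goal} for the starred variables. Now $w^*$ is centered normal with variance at most $\Sigma/a$, and $\sum_k(Z_k^*)^2$ is distributed as $\Sigma\chi^2_a$. For each $\epsilon>0$, Chernoff's bound gives a constant $c_\epsilon>0$ such that
\[
\Prob(|w^*|>\epsilon)+\Prob\Big(\Big|\frac1a\sum_k(Z_k^*)^2-\Sigma\Big|>\epsilon\Big)\le4e^{-c_\epsilon a}.
\]
These bounds are summable in $n$ by Condition~\ref{cond:bn}, and the Borel--Cantelli lemma finishes the proof. \qed

\section{Proof of Corollary~\ref{cor:stop}}

Let $v_n=\{\mathrm{Vol}(C_\alpha(n))^{1/p}+n^{-1}\}/K_n>0$, so that $T=T(\epsilon)$ is the first $n\ge n^*$ with $v_n\le\epsilon$. For large $n$, the volume is a constant multiple of $(z_n/n)^{p/2}(\det\Sigma_n)^{1/2}$. Hence $nv_n^2$ converges with probability 1 to a constant $s>0$. It follows that $T$ is finite and tends to infinity as $\epsilon\to0$. For small $\epsilon$ we have $v_T\le\epsilon<v_{T-1}$, so $\epsilon^2T\to s$.

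For each $\epsilon$, the process $B_\epsilon(t)=\epsilon B(t/\epsilon^2)$ is a standard Brownian motion. By continuity of Brownian paths, $B_\epsilon(\epsilon^2T)-B_\epsilon(s)\to0$ in probability. Theorem~\ref{thm:main}(b) now gives
\[
\sqrt T(\theta_T-\theta)=\frac{LB_\epsilon(\epsilon^2T)}{\sqrt{\epsilon^2T}}+o(1)\overset{d}{\to}N_p(0,\Sigma).
\]
Since $\Sigma_T\to\Sigma$ and $z_T$ tends to the $1-\alpha$ quantile of $\chi^2_p$, Slutsky's theorem yields $\Prob[\theta\in C_\alpha(T)]\to1-\alpha$. \qed

\end{document}
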